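# A short proof of molecular chaos for the Du–Li collision system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du and Li proved that their pairwise collision system approximates a Landau-type equation with $N$-particle relative entropy $O(1+N\Delta t)$. We give a short proof under weaker hypotheses. It uses two energy estimates and the classical synchronous coupling, applied to the Markovian projection of the system. It needs no heat kernel bound, no Li–Yau estimate, no evolution equation for a Hessian and no exponential concentration inequality.

## 1. The result

Let $N$ be even and $h=\Delta t>0$. Let $V_1(0),\dots,V_N(0)\in\mathbb R^d$ be independent with law $f_0$. At each *grid time* $mh$, draw a fresh uniform perfect matching $\theta$ of $\{1,\dots,N\}$. On $[mh,(m+1)h)$, solve
$$dV_i=K(V_i-V_{\theta(i)})\,dt+A(V_i-V_{\theta(i)})^{1/2}\,dW_i ,$$
where the $W_i$ are independent Brownian motions. Let $F_t$ be the law of $V(t)$, and $F_t^{(j)}$ its $j$-particle marginal.

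Write $\bar\Psi=\Psi*f_t$ for any kernel $\Psi$. The limit equation is
$$\partial_tf=-\nabla\cdot(\bar Kf)+\tfrac12\nabla^2:(\bar Af).$$
Its solution $f_t$ is the common law of the independent processes
$$dZ_i=\bar K(Z_i)\,dt+\bar A(Z_i)^{1/2}\,dW_i,\qquad Z_i(0)=V_i(0).\tag{1}$$
We write $H$ for relative entropy and $I(f_0)=4\int|\nabla\sqrt{f_0}|^2\in[0,\infty]$ for Fisher information.

### Previous results

Du and Li [1, Theorem 3.1] assume that:

- $K$ and $A$ are smooth, with bounded derivatives of orders $0$ to $3$;
- $A\succeq\kappa\,\mathrm{Id}$ and $|\nabla A(v)|\le C/(1+|v|)$;
- $f_0$ is smooth and lies between two Gaussians.

They conclude that, on $[0,T]$,
$$H(F_t\,|\,f_t^{\otimes N})\le C(1+Nh),\tag{2}$$
$$(TV+W_2)(F_t^{(j)},f_t^{\otimes j})\le C\sqrt{H(F_t^{(j)}|f_t^{\otimes j})}\le C\sqrt j\,\big(N^{-1/2}+h^{1/2}\big).\tag{3}$$

I know of no other proof of this theorem. The random batch estimates in [2, 3, 4] have the better rate $h^2$, but they concern additive noise. Carrillo, Huang and Li [5] treat a different, conservative scheme for Maxwellian molecules, and their entropy estimate concerns its one-particle limit.

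### Statement

**Theorem.** *Let $K\in W^{1,\infty}$. Let $A\in W^{2,\infty}$ be symmetric with $A\succeq\kappa\,\mathrm{Id}$, $\kappa>0$. Let $f_0$ be any probability measure with finite second moment. There is a constant $C$, depending only on $d,T,\kappa,\|K\|_{W^{1,\infty}}$ and $\|A\|_{W^{2,\infty}}$, such that the following hold for $0<t\le T$ and $1\le j\le N$.*

**(a)** $H(F_t|f_t^{\otimes N})\le C\,(1+I(f_0))\,(1+Nh)$.

**(b)** $H(F_t|f_t^{\otimes N})\le C\,(1+Nh/t)$.

**(c)** *The marginals satisfy*
$$2\,TV(F_t^{(j)},f_t^{\otimes j})^2\le H(F_t^{(j)}|f_t^{\otimes j})\le \tfrac jN H(F_t|f_t^{\otimes N}),\qquad W_2^2(F_t^{(j)},f_t^{\otimes j})\le Cj\,(N^{-1}+h).$$

**(d)** *If $f_0$ satisfies Talagrand's inequality $W_2^2(\cdot,f_0)\le C_0H(\cdot|f_0)$, then*
$$W_2^2(F_t^{(j)},f_t^{\otimes j})\le C(1+C_0)\,H(F_t^{(j)}|f_t^{\otimes j}).$$

This contains the theorem proved in [1]. The proof there uses two conditions that its printed statement omits.

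1. **Regularity of $f_0$.** The proof needs $|\nabla\log f_0|\le C(1+|v|)$, through [1, Theorem 4.1(ii)]. It also needs $I(f_0)<\infty$, in the proof of [1, Theorem 5.1]. Part (a) gives (2) from the second, weaker condition alone. Under the printed hypotheses, part (b) gives (2) on every interval $[t_0,T]$ with $t_0>0$. Example 1 shows that those hypotheses do not give (2) uniformly down to $t=0$.

2. **Talagrand's inequality.** The intermediate inequality $W_2\le C\sqrt H$ in (3) is deduced in [1] from Gaussian tails. Example 2 shows that it cannot hold with a constant determined by the constants in the printed hypotheses. Part (d) proves it under the missing hypothesis. Part (c) proves the final $W_2$ bound without that hypothesis.

### What is new

The decay condition on $\nabla A$, the Gaussian bounds and all pointwise conditions on $f_0$ are removed. Three observations shorten the proof.

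- The dissipation of Fisher information already controls the Hessian of the log-density, integrated in time. This replaces the second-order estimate in [1, Lemma 5.1].
- When two matchings are compared, the dissipation in the estimate for the densities already controls their gradients. This replaces the second half of [1, Proposition 5.1].
- The same comparison lets us couple the Markovian projection of the system to (1) in $L^4$. Hölder's inequality then replaces all of [1, Sections 4 and 6].

The swap of partners, the quantity $Q$ below and the integration by parts in Lemma 1 come from [1], and are proved again here. Huang [4] sums entropy dissipation over the time steps in a related way, for additive noise. Markovian projection is from [6] and synchronous coupling from [7]. Treating a difference of diffusion matrices as a drift follows [8].

Sections 2–4 prove the main estimate (a), and Section 5 proves (b)–(d). The examples in Section 6 are not used in the proof. We do not address the rate $h^2$ conjectured in [1].

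## 2. Preliminaries

Constants $c,C>0$ have the dependence stated in the theorem. The matrix square root is Lipschitz on $\{M\succeq\kappa\,\mathrm{Id}\}$, so the equations above have Lipschitz coefficients.

### Reduction to smooth data

Let $\omega\propto e^{-\sqrt{1+|x|^2}}$ be a probability density. To prove (a), (b) and the $W_2$ bound in (c), we may assume
$$K,\ A,\ f_0/\omega\in C_b^\infty,\qquad \inf f_0/\omega>0 .$$
Indeed, mollify $K$ and $A$, and replace $f_0$ by
$$f_0^n=(1-\tfrac1n)\,\varrho_n*\big(c_n\chi(\cdot/n)^2f_0\big)+\tfrac1n\omega .$$
Here $\varrho_n$ is a compactly supported mollifier, $\chi$ is a smooth cutoff and $c_n$ normalizes the mass. Then $f_0^n\to f_0$ in $W_2$. The product rule and the convexity of $I$ give $\limsup I(f_0^n)\le I(f_0)$. For fixed $N$ and $h$, the laws $F_t$ and $f_t$ converge by the usual Gronwall stability estimate. The bounds pass to the limit because $H$ and $W_2$ are jointly lower semicontinuous.

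For such data, divide $f_t^{\otimes N}$, or one of the densities $G^\theta_t$ below, by $\omega^{\otimes N}$. The ratio solves a linear parabolic equation with $C_b^\infty$ coefficients. By the Feynman–Kac formula it stays in $C_b^\infty$ and stays bounded away from zero. So the densities decay exponentially, and all spatial derivatives of their logarithms are bounded. This justifies every integration by parts below.

It also follows that the Fokker–Planck equations below have $C_b^\infty$ coefficients in space. Their probability solutions are therefore unique, and equal the laws of the associated diffusions. None of these qualitative bounds enters our constants.

### Notation and symmetry

Put $b=K-\frac12\nabla\cdot A$. For $\Psi\in\{K,A,b\}$, each of which is bounded and Lipschitz, set
$$\Psi_i^\theta=\Psi(v_i-v_{\theta(i)}),\qquad \Psi_1^N=\frac1{N-1}\sum_{k\ne1}\Psi(v_1-v_k).$$
Brackets $\langle\cdot\rangle$ denote averages over matchings.

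Let $G_t^\theta$ be the density of $V(t)$ given that the *current* matching is $\theta$. Then $F=\langle G^\theta\rangle$. At the start of each step $G^\theta=F$, and during the step
$$\partial_tG^\theta=L_\theta^*G^\theta=-\sum_i\nabla_i\cdot\big(b_i^\theta G^\theta-\tfrac12A_i^\theta\nabla_iG^\theta\big),\tag{4}$$
where $L_\theta=\sum_i(K_i^\theta\cdot\nabla_i+\frac12A_i^\theta:\nabla_i^2)$.

With $G=G_t^\theta$ and $\xi=(\xi_1,\dots,\xi_N)=\nabla\log G$, define
$$I_p(t)=\int G|\xi_i|^p,\qquad J_p(t)=\int G|\xi_i|^{p-2}|\nabla_i\xi|^2,\qquad D=1+I_4+J_2 .$$
These quantities depend on neither $i$ nor $\theta$, because $F_{mh}$ is symmetric and relabellings act transitively on the pairs $(i,\theta)$. Note that $I_2(0)=I(f_0)$.

The map $G\mapsto\int|\nabla_1G|^p/G^{p-1}$ is convex. Hence
$$\int \tilde G\,|\nabla_1\log \tilde G|^p\le I_p(t)\quad\text{for every mixture $\tilde G$ of the densities }G_t^\theta .\tag{5}$$
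In particular, $I_p$ can only jump downwards at grid times.

## 3. Three estimates

For part (a), only $p=2$ in Lemma 1 and $r=4$ in Lemma 3 are needed.

### Fisher information

**Lemma 1.** *For $0\le s\le T$ we have $\int_s^TD\,dt\le C(1+I_2(s))$. Also $I_p(t)\le Ct^{-p/2}$ for $p\in\{2,6\}$ and $0<t\le T$.*

*Proof.* Write (4) as $\partial_tG+\operatorname{div}(Gw)=0$, where $w_i=b_i^\theta-\frac12A_i^\theta\xi_i$. Then
$$(\partial_t+w\cdot\nabla)\log G=-\operatorname{div}w.$$
Let $\alpha,\beta$ range over the $d$ coordinates of $v_1$. Differentiating gives
$$(\partial_t+w\cdot\nabla)\,\partial_\alpha\log G=-G^{-1}\operatorname{div}(G\,\partial_\alpha w).$$
With $\varphi(x)=|x|^p$, one integration by parts yields
$$I_p'=\sum_{\alpha,\beta}\int G\,\varphi_{\alpha\beta}(\xi_1)\ \partial_\beta\xi\cdot\partial_\alpha w .$$

Let $a=\operatorname{diag}(A_i^\theta)\succeq\kappa\,\mathrm{Id}$. Only the coefficients of particles $1$ and $\theta(1)$ depend on $v_1$. Therefore
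$$\partial_\alpha w=-\tfrac12a\,\partial_\alpha\xi+\zeta_\alpha,\qquad|\zeta_\alpha|\le C(1+|\xi_1|+|\xi_{\theta(1)}|).$$
The eigenvalues of $\nabla^2\varphi(x)$ lie between $p|x|^{p-2}$ and $p(p-1)|x|^{p-2}$. Young's inequality and symmetry give
$$I_p'\le-cJ_p+C\int G|\xi_1|^{p-2}\big(1+|\xi_1|^2+|\xi_{\theta(1)}|^2\big)\le-cJ_p+C(1+I_p).$$

Another integration by parts gives
$$I_{p+2}=\int|\xi_1|^p\xi_1\cdot\nabla_1G=-\int G\,\nabla_1\cdot(|\xi_1|^p\xi_1)\le C\sqrt{I_{p+2}J_p},$$
so $I_{p+2}\le CJ_p$. Since $I_p\le\varepsilon I_{p+2}+C_\varepsilon$, we obtain, between grid times,
$$I_p'+c\,(I_{p+2}+J_p)\le C .$$

All jumps of $I_p$ are downwards, so integrating with $p=2$ proves the first claim. Jensen's inequality gives $I_p'\le C-cI_p^{1+2/p}$. For large $C'$, the function $C't^{-p/2}$ is a supersolution on $(0,T]$. This proves the second claim. ∎

### Swapping partners

Let $\theta'$ be a uniform matching, and let $k$ be independent and uniform on $\{2,\dots,N\}$. Obtain $\theta$ from $\theta'$ by exchanging the labels $k$ and $\theta'(1)$. Then:

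- $\theta(1)=k$ is independent of $\theta'$;
- $\theta$ and $\theta'$ differ on at most four particles;
- $\theta$ is uniform, because its law is invariant under relabellings of $\{2,\dots,N\}$, and these act transitively on matchings.

Define
$$S=\frac{G^\theta+G^{\theta'}}2,\qquad q=\frac{G^\theta-G^{\theta'}}{G^\theta+G^{\theta'}},\qquad Q=\Big\langle\int Sq^2\Big\rangle,\qquad P=\Big\langle\int S|\nabla q|^2\Big\rangle .$$
Thus $\langle S\rangle=F$, $|q|\le1$ and $G^\theta=G^{\theta'}+2Sq$. The independence of $\theta(1)$ and $\theta'$ gives
$$\begin{aligned}\langle\Psi_1^\theta G^\theta\rangle&=\Psi_1^NF+2\langle\Psi_1^\theta Sq\rangle,\\ \langle A_1^\theta\nabla_1G^\theta\rangle&=A_1^N\nabla_1F+2\langle A_1^\theta\nabla_1(Sq)\rangle .\end{aligned}\tag{6}$$

**Lemma 2.** *For every grid time $s\le T$,*
$$\int_s^TQ\,dt\le Ch^2\int_s^TD\,dt,\qquad\int_s^TP\,dt\le Ch\int_s^TD\,dt .$$

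*Proof.* Put $R=\frac12(L_{\theta'}^*-L_\theta^*)G^{\theta'}$. Then
$$\partial_tS=L_\theta^*S+R,\qquad\partial_t(Sq)=L_\theta^*(Sq)-R .$$
Since $L_\theta(q^2)=2qL_\theta q+\nabla q\cdot a\nabla q$, we have
$$\frac d{dt}\int Sq^2=\int\big(2q\,\partial_t(Sq)-q^2\partial_tS\big)=-\int S\,\nabla q\cdot a\nabla q-\int(2q+q^2)R .$$

The function $R$ is a sum over at most four particles $i$. Each term is bounded by $C(G+|\nabla_iG|+|\nabla_i^2G|)$, where $G=G^{\theta'}$. Now $\nabla_i^2G=G(\nabla_i\xi_i+\xi_i\otimes\xi_i)$ and $S\ge G/2$, so $\int R^2/S\le CD$. By Cauchy–Schwarz,
$$Q'+\kappa P\le C\sqrt{QD}.$$

Let $\mathcal S$ be one time step, intersected with $[0,T]$. Since $Q=0$ at its start,
$$\sup_{\mathcal S}Q+\kappa\int_{\mathcal S}P\le C\big(\sup_{\mathcal S}Q\big)^{1/2}\int_{\mathcal S}\sqrt D .$$
Both terms on the left are therefore at most $C(\int_{\mathcal S}\sqrt D)^2\le Ch\int_{\mathcal S}D$. Use $\int_{\mathcal S}Q\le h\sup_{\mathcal S}Q$ and sum over the steps. ∎

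### Synchronous coupling

The diffusion matrix of $V_i$ is not close to that of $Z_i$, so we do not couple these processes. Instead, set
$$\hat\Psi_i=\langle\Psi_i^\theta G^\theta\rangle/F ,$$
note that $\hat A_i\succeq\kappa\,\mathrm{Id}$, and solve
$$dY_i=\hat K_i(t,Y)\,dt+\hat A_i(t,Y)^{1/2}\,dW_i,\qquad Y(0)=Z(0).$$
Averaging (4) shows that $F$ solves the Fokker–Planck equation of this system. Hence $Y(t)$ has law $F_t$. By symmetry, the pairs $(Y_i,Z_i)$ are exchangeable.

**Lemma 3.** *Let $2\le r\le4$ and $e_r(t)=t/N+\int_0^tQ^{2/r}ds$. For $\Psi\in\{K,A,b\}$,*
$$\|Y_1(t)-Z_1(t)\|_r^2\le Ce_r(t),\qquad\|\Psi_1^N-\bar\Psi(v_1)\|_{L^r(F_t)}^2\le C\big(N^{-1}+e_r(t)\big).$$

*Proof.* Put $\delta(t)=\|Y_1(t)-Z_1(t)\|_r^2$. By (6), Jensen's inequality and $|q|\le1$,
$$\|\hat\Psi_1(Y)-\Psi_1^N(Y)\|_r^2\le C\Big\langle\int S|q|^r\Big\rangle^{2/r}\le CQ^{2/r}.$$
The Lipschitz bound and exchangeability give
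$$\|\Psi_1^N(Y)-\Psi_1^N(Z)\|_r^2+\|\bar\Psi(Y_1)-\bar\Psi(Z_1)\|_r^2\le C\delta .$$
Given $Z_1$, the variables $\Psi(Z_1-Z_k)-\bar\Psi(Z_1)$, $k\ge2$, are independent, bounded and centred. Expanding the fourth moment gives
$$\|\Psi_1^N(Z)-\bar\Psi(Z_1)\|_r^2\le C/N .$$

The Burkholder–Davis–Gundy and Minkowski inequalities now yield
$$\delta(t)\le C\sum_{\Psi\in\{K,A\}}\int_0^t\|\hat\Psi_1(Y)-\bar\Psi(Z_1)\|_r^2\,ds\le C\int_0^t\delta\,ds+Ce_r(t).$$
Gronwall's lemma proves the first claim. The second follows from the first, together with the Lipschitz and fourth moment bounds above. ∎

## 4. Proof of (a)

Let $\bar L$ be the generator of the $N$ independent processes (1). Averaging (4) gives
$$\partial_tF=\bar L^*F-\operatorname{div}(Fu),\qquad Fu_i=\Big\langle\big(b_i^\theta-\bar b(v_i)\big)G^\theta-\tfrac12\big(A_i^\theta-\bar A(v_i)\big)\nabla_iG^\theta\Big\rangle .\tag{7}$$
Put $U(t)=\int F|u_1|^2$ and $\eta=\nabla\log(F/f^{\otimes N})$. Since $\partial_tf^{\otimes N}=\bar L^*f^{\otimes N}$,
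$$\frac d{dt}H(F|f^{\otimes N})=\sum_i\int F\Big(u_i\cdot\eta_i-\tfrac12\eta_i\cdot\bar A(v_i)\eta_i\Big)\le\frac N{2\kappa}\,U .\tag{8}$$

By (6),
$$Fu_1=(b_1^N-\bar b)F-\tfrac12(A_1^N-\bar A)\nabla_1F+\Big\langle S\big(2q\,b_1^\theta-qA_1^\theta\nabla_1\log S-A_1^\theta\nabla_1q\big)\Big\rangle .$$
Cauchy–Schwarz gives $|\langle SX\rangle|^2\le F\langle S|X|^2\rangle$ for any $X$. Hence
$$\begin{aligned}U\le{}&C\int F\big(|b_1^N-\bar b|^2+|A_1^N-\bar A|^2|\nabla_1\log F|^2\big)\\&+C\Big\langle\int Sq^2\big(1+|\nabla_1\log S|^2\big)\Big\rangle+CP .\end{aligned}$$
Let $(p,r)=(4,4)$ or $(6,3)$, so that $2/p+2/r=1$. Hölder's inequality, (5) and Lemma 3 give
$$U\le C(1+I_p)^{2/p}\big(N^{-1}+e_r+Q^{2/r}\big)+CP .\tag{9}$$

Put $\Lambda=1+I(f_0)$. Lemmas 1 and 2 give
$$\int_0^T(1+I_4)\le C\Lambda,\qquad\int_0^TQ\le C\Lambda h^2,\qquad\int_0^TP\le C\Lambda h .$$
In particular, $e_4\le C(N^{-1}+\sqrt\Lambda\,h)$. Integrate (9) with $p=r=4$ and apply Cauchy–Schwarz in time:
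$$\int_0^TU\le C\sqrt\Lambda\,\big(N^{-1}+\sqrt\Lambda\,h\big)+C\Lambda h\le C\Lambda\,(N^{-1}+h).$$
The entropy vanishes at $t=0$, so (8) proves (a). ∎

## 5. Proofs of (b), (c) and (d)

We use two standard forms of Girsanov's theorem, due to Föllmer (see [9]).

- If $g$ is adapted, the law of $W+\int g$ has entropy at most $\frac12\mathbb E\int|g|^2$ relative to Wiener measure.
- Every law of finite entropy relative to Wiener measure has such a representation, with equality.

Suppose that $X$ solves the equations in (1) on $[s,t]$ with an additional adapted drift $g$. Conditioning on the initial values, the first fact gives, for any laws of $X(s)$ and $Z(s)$,
$$H\big(\operatorname{Law}X(t)\,|\operatorname{Law}Z(t)\big)\le H\big(\operatorname{Law}X(s)\,|\operatorname{Law}Z(s)\big)+\frac1{2\kappa}\,\mathbb E\int_s^t|g|^2 .\tag{10}$$

### Proof of (c)

The first inequality is Pinsker's. For the second, put $H_j=H(F_t^{(j)}|f_t^{\otimes j})$, and assume $H_N<\infty$. The chain rule gives
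$$H_j-H_{j-1}=\mathbb E\,H\big(\operatorname{Law}(V_j|V_1,\dots,V_{j-1})\,|\,f_t\big).$$
By exchangeability and convexity, these increments are nondecreasing in $j$. Thus $H_j\le(j/N)H_N$.

For the $W_2$ bound, Lemmas 1 and 2 give, at every grid time $0<s\le T$,
$$\int_s^TQ\le Ch^2/s,\qquad\int_s^TP\le Ch/s .\tag{11}$$
Use $Q\le1$ on $[0,h]$, and Hölder's inequality on each interval $[2^kh,2^{k+1}h]\cap[0,T]$. This gives
$$\int_0^TQ^{2/3}\le h+C\sum_{k\ge0}(2^kh)^{1/3}(2^{-k}h)^{2/3}\le Ch,\qquad\text{so}\quad e_3(t)\le \frac tN+Ch .\tag{12}$$
By Lemma 3,
$$W_2^2(F_t^{(j)},f_t^{\otimes j})\le j\,\|Y_1(t)-Z_1(t)\|_3^2\le Cj\,(N^{-1}+h).\qquad∎$$

### Proof of (b)

We first show that
$$\int_{t/2}^tU\le C\,(N^{-1}+h/t).\tag{13}$$
If $t<4h$, then (7) and Lemma 1 give $U\le C(1+I_2)\le C/t$ on $[t/2,t]$, which suffices. If $t\ge4h$, there is a grid time in $[t/4,t/2]$, so (11) gives $\int_{t/2}^tP\le Ch/t$. Also $(1+I_6)^{1/3}\le C/t$ on $[t/2,t]$. Now (13) follows from (12) and from (9) with $(p,r)=(6,3)$.

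We finish with a coupling by change of measure, as in [10, 11]. On $[t/2,t]$, let $\tilde Y$ solve (1) with the additional drift $u(s,\tilde Y)$, starting from $Y(t/2)$. By (7), $\tilde Y(s)$ has law $F_s$. On $[t/2,t)$, let $X$ solve (1), starting from $Z(t/2)$, with the same noise and the additional drift
$$g=u(s,\tilde Y)+\frac{\tilde Y-X}{t-s}.$$

For $m(s)=\mathbb E|\tilde Y(s)-X(s)|^2$, Itô's formula gives $m'\le\big(C-\frac2{t-s}\big)m$. Lemma 3 and (12) give $m(t/2)\le C(t+Nh)$. Therefore
$$m(s)\le C(t+Nh)\,(t-s)^2/t^2 .$$
Thus $X(s)\to\tilde Y(t)$ in $L^2$ as $s\uparrow t$. By (10), lower semicontinuity and (13),
$$H(F_t|f_t^{\otimes N})\le C\int_{t/2}^t\Big(NU+\frac{m(s)}{(t-s)^2}\Big)ds\le C(1+Nh/t).\qquad∎$$

### Proof of (d)

We use the argument of Djellout, Guillin and Wu [12]. Write $Z=(Z_1,\dots,Z_j)$ and $\nu=F_t^{(j)}$. Tilt the law of $Z$ by the density $(d\nu/df_t^{\otimes j})(Z(t))$.

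Under the new measure, $Z(t)$ has law $\nu$ and $Z(0)$ has some law $\nu_0$. By Föllmer's representation, $dW=d\tilde W+g\,ds$ for a Brownian motion $\tilde W$, and
$$H(\nu|f_t^{\otimes j})=H(\nu_0|f_0^{\otimes j})+\tfrac12\mathbb E\int_0^t|g|^2 .$$
Let $\tilde Z$ solve (1) with noise $\tilde W$, where $\tilde Z(0)\sim f_0^{\otimes j}$ is optimally coupled to $Z(0)$. Itô's formula and Gronwall's lemma give
$$W_2^2(\nu,f_t^{\otimes j})\le\mathbb E|Z(t)-\tilde Z(t)|^2\le C\,W_2^2(\nu_0,f_0^{\otimes j})+C\,\mathbb E\int_0^t|g|^2 .$$
Talagrand's inequality passes from $f_0$ to $f_0^{\otimes j}$ with the same constant [13]. This proves (d). ∎

## 6. Why the printed statement needs two qualifications

Let $\gamma$ be the standard Gaussian density and $\mathbf e$ the first basis vector. Write $x^1=x\cdot\mathbf e$.

### Example 1: Gaussian bounds do not give (2) uniformly near $t=0$

Take $K=0$ and $A=a\,\mathrm{Id}$, with $a(z)=1+e^{-|z|^2}$. Let $\chi_k$ be disjointly supported translates of a smooth bump with values in $[0,1]$. For frequencies $\lambda_k\ge1$ to be chosen, put
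$$f_0=c_0\,\gamma\,\Big(1+\tfrac12\sum_k\chi_k\cos(\lambda_kx^1)\Big).$$
The normalizing constant $c_0$ lies in $[2/3,2]$. Thus $f_0$ is smooth and $\gamma/3\le f_0\le3\gamma$, so all printed hypotheses of [1] hold.

Take $t=h=\lambda_k^{-2}$. The marginal $F_h^{(1)}$ does not depend on $N$. If (2) held uniformly, then (c) and the limit $N\to\infty$ would give $TV(F_h^{(1)},f_h)\le C/\lambda_k$.

Freezing the diffusion coefficients at time $0$ changes $V_1(h)$ and $Z_1(h)$ by $O(h)$ in $L^2$. The test function $\chi_k\cos(\lambda_kx^1)$ is $O(\lambda_k)$-Lipschitz. Evaluating its factor $\chi_k$ at the initial position costs $O(\sqrt h)$. With $\Gamma=e^{-a/2}*f_0-e^{-(a*f_0)/2}$, we obtain
$$\begin{aligned}\int\chi_k\cos(\lambda_kx^1)\,d(F_h^{(1)}-f_h)&=\int\chi_k\cos(\lambda_kx^1)\,\Gamma f_0+O(\lambda_k^{-1})\\&=\frac{c_0}4\int\chi_k^2\,\Gamma\gamma+O(\lambda_k^{-1}).\end{aligned}$$
The last step integrates the oscillating terms by parts. The error constants depend neither on $k$ nor on the frequencies.

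Strict convexity of the exponential and $f_0\ge\gamma/3$ give $\Gamma(x)\ge c\operatorname{Var}_\gamma a(x-\cdot)>0$. So the main term is at least some $m_k\in(0,1]$ that does not depend on the frequencies. The choice $\lambda_k=k/m_k$ gives a contradiction as $k\to\infty$.

### Example 2: the constants in the hypotheses of [1] do not control $W_2/\sqrt H$

Take $N=j=2$, $t=h=1$ and $A=\mathrm{Id}$. Fix $\ell\ge1$ and let $M\to\infty$. Let $\rho\propto e^{-|x/\ell|^4}$ be a probability density, and put $\varepsilon=e^{-\beta M^2}$ with $\beta=\beta(d)>0$ small. Set
$$f_0=(1-2\varepsilon)\gamma+\varepsilon\rho(\cdot-M\mathbf e)+\varepsilon\rho(\cdot+M\mathbf e),\qquad K(z)=\psi(z^1/M)\,\mathbf e .$$
Here $\psi$ is smooth and nondecreasing, equals $0$ on $(-\infty,3/2]$ and equals $1$ on $[5/3,\infty)$. For large $M$ we have $\gamma/2\le f_0\le Ce^{-\beta|x|^2/4}$. So the hypotheses of [1] hold with constants independent of $\ell$ and $M$. By convexity, $I(f_0)$ is uniformly bounded too.

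Condition on the mixture components from which the two particles start. All drifts are bounded by $1$. For small $\beta$, each $V_i$ and $Z_i$ therefore stays within $M/10$ of the centre of its component, with conditional probability $1-O(\varepsilon^6)$. It follows that $\bar K=O(\varepsilon)$ within distance $M/5$ of $M\mathbf e$, and $\bar K=O(\varepsilon^6)$ within distance $M/5$ of the other two centres.

By joint convexity, $H(F_1|f_1^{\otimes2})$ is at most the weighted sum of the nine conditional entropies. By (10), each pair of centres other than $\pm(M\mathbf e,-M\mathbf e)$ contributes $O(\varepsilon^3)$.

For the pair $(M\mathbf e,-M\mathbf e)$, outside the exceptional event, $V_1$ has drift $\mathbf e$ and $V_2$ has drift $0$. Apply (10) to $(V_1(s)+(1-s)\mathbf e,\,V_2(s))$. The conditional entropy is at most
$$H\big(\rho(\cdot-\mathbf e)\,|\,\rho\big)+O(\varepsilon^2)\le C\ell^{-2}+O(\varepsilon^2).$$
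The opposite pair is symmetric. Hence $H(F_1|f_1^{\otimes2})\le C\varepsilon^2(\ell^{-2}+o(1))$.

On the other hand, $\phi(v)=(v_1^1-v_2^1-3M/2)_+$ is $\sqrt2$-Lipschitz. The same conditioning gives
$$\|\phi\|_{L^2(F_1)}=\varepsilon\big(M/2+1+o(1)\big),\qquad\|\phi\|_{L^2(f_1^{\otimes2})}=\varepsilon\big(M/2+o(1)\big).$$
Thus $W_2(F_1,f_1^{\otimes2})\ge\varepsilon/2$ for large $M$. So $W_2/\sqrt H\ge c\ell$, and $\ell$ is arbitrary.
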